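\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exact upper and lower functions at the boundary for the total local time of $(1+\beta)$-stable super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
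Consider one-dimensional super-Brownian motion with branching mechanism $v^{1+\beta}$, $0<\beta\le1$. Let $\sR$ be the right endpoint of the support of its total local time $L$, and put $p=1+2/\beta$. We give necessary and sufficient integral tests for the behavior of $L$ at $\sR$. For nonincreasing $h$, the bound $L^{\sR-r}\le r^ph(r)$ holds for all small $r$ if and only if
\[
\int_0h(r)^{(1+\beta)/2}e^{-\theta h(r)}\,\frac{\dd r}r<\infty,
\]
where $\theta=\theta(\beta)$ is explicit. For nondecreasing $h$, the reverse bound holds for all small $r$ if and only if $\int_0h(r)^2\,\dd r/r<\infty$. In particular,
\[
\limsup_{r\downarrow0}\frac{L^{\sR-r}}{r^p\log\log(1/r)}=\frac1\theta
\]
almost surely, so the H\"older condition fails at the critical exponent. The tests remain valid under the canonical measure and, for any finite initial measure, at all boundary points outside its support.
\end{abstract}

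{\small\noindent\textbf{AMS 2020 subject classification:} 60J68; 60G17; 60F15.\\
\textbf{Key words and phrases:} stable super-Brownian motion; local time; integral test; law of the iterated logarithm; canonical measure; Brownian plane.}

\section{Introduction}

The occupation measure of a one-dimensional super-Brownian motion started from a point has a continuous density, which is positive on a bounded random interval. The subject of this paper is the exact way in which the density vanishes at the ends of that interval.

Fix $0<\beta\le1$ and set
\[
\psi(v)=v^{1+\beta},\qquad p=1+\frac2\beta .
\]
For a finite measure $X_0$ on $\R$, let $\mathbb P_{X_0}$ be the law of the super-Brownian motion $X$ with branching mechanism $\psi$ started from $X_0$. Thus, for bounded Borel $\phi,f\ge0$,
\[
\mathbb E_{X_0}\exp\Big\{-X_t(\phi)-\int_0^tX_s(f)\,\dd s\Big\}=e^{-X_0(V_t)},
\qquad \partial_tV_t=\tfrac12V_t''-\psi(V_t)+f,\quad V_0=\phi .
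\]
The measure $\int_0^\infty X_s\,\dd s$ has a continuous density $(L^x,x\in\R)$, the total local time; see \cite{Su89} for $\beta=1$ and \cite{Fl88,MP03} for $\beta<1$. Under $\mathbb P_{\delta_0}$, and also under the canonical measure $\N_0$,
\begin{equation}\label{interval}
\{x:L^x>0\}=(\sL,\sR),\qquad -\infty<\sL<0<\sR<\infty .
\end{equation}
For $\beta=1$ this is due to Mytnik and Perkins \cite[Theorem 1.7]{MP19} and Hong \cite[Theorem 1.4]{Ho19}. For $\beta<1$ it is due to Hong, Yang and Zhang \cite[Theorems 1.1 and 1.6]{HYZ}.

The order of vanishing at the endpoints was found in \cite{Ho19} for $\beta=1$ and in \cite{HYZ} for $\beta<1$. These papers, which are the closest to ours, show that for every $\eps>0$, almost surely,
\begin{equation}\label{known}
r^{p+\eps}\le L^{\sR-r}\le r^{p-\eps}\qquad\text{for all small }r.
\end{equation}
So the pointwise H\"older exponent at $\sR$ is $p$, but the size of $r^{-p}L^{\sR-r}$ is not determined. For $\beta=1$, Le Gall and Perkins \cite{LP} obtained a stochastic differential equation for $L$ and its derivative, and Le Gall \cite{Le25} identified the scaling limit of $L^{\sR-r}$ with the process of areas of spheres in the Brownian plane. The envelopes of a stable continuous-state branching process near extinction were studied by Kyprianou and Pardo \cite{KP08}. Their results apply to the exit masses of $X$ from half-lines, but these masses do not determine $L$.

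We replace both sides of \eqref{known} by necessary and sufficient conditions. Define
\begin{equation}\label{theta}
\theta=\frac12\Big(\frac{2+\beta}4\Big)^{1/\beta}
\bigg(\int_0^\infty\frac{\dd y}{\sqrt{1+y^{2+\beta}}}\bigg)^{p}.
\end{equation}
In terms of the beta function, the integral is $\frac1{2+\beta}\mathrm B\big(\frac1{2+\beta},\frac\beta{4+2\beta}\big)$. For $\beta=1$ this gives $\theta=\mathrm B(\frac13,\frac16)^3/72$.

\begin{theorem}\label{thm:upper}
Let $h:(0,1]\to(0,\infty)$ be nonincreasing, and put
\[
I^+(h)=\int_0^1h(r)^{(1+\beta)/2}e^{-\theta h(r)}\,\frac{\dd r}r .
\]
Then
\[
\mathbb P_{\delta_0}\big(L^{\sR-r}>r^ph(r)\text{ for arbitrarily small }r>0\big)=
\begin{cases}0,&I^+(h)<\infty,\\ 1,&I^+(h)=\infty.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $h:(0,1]\to(0,\infty)$ be nondecreasing, and put $I^-(h)=\int_0^1h(r)^2\,\dd r/r$. Then, $\mathbb P_{\delta_0}$-a.s.,
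\[
\liminf_{r\downarrow0}\frac{L^{\sR-r}}{r^ph(r)}=
\begin{cases}\infty,&I^-(h)<\infty,\\ 0,&I^-(h)=\infty.\end{cases}
\]
\end{theorem}

By symmetry, both theorems also hold for $L^{\sL+r}$. Note that the test $I^-$ does not depend on $\beta$.

Write $\log_j$ for the $j$-fold logarithm. If $\theta h(r)=\log_2(1/r)+a\log_3(1/r)$ near $0$, then $I^+(h)<\infty$ exactly when $a>(3+\beta)/2$. If $h(r)=(\log(1/r))^{-a}$ near $0$, then $I^-(h)<\infty$ exactly when $a>1/2$. This gives the following corollary.

\begin{corollary}\label{cor:LIL}
Almost surely under $\mathbb P_{\delta_0}$,
\begin{gather*}
\limsup_{r\downarrow0}\frac{L^{\sR-r}}{r^p\log_2(1/r)}=\frac1\theta,\qquad
\limsup_{r\downarrow0}\frac{\theta r^{-p}L^{\sR-r}-\log_2(1/r)}{\log_3(1/r)}=\frac{3+\beta}2,\\
\liminf_{r\downarrow0}\frac{\log(r^{-p}L^{\sR-r})}{\log_2(1/r)}=-\frac12 .
\end{gather*}
In particular, the pointwise $p$-H\"older condition fails at both endpoints.
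\end{corollary}

The same tests govern a single cluster and a general initial state.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[\rm(i)] Theorems \ref{thm:upper} and \ref{thm:lower} hold $\N_0$-a.e., at both endpoints.
\item[\rm(ii)] Let $X_0$ be any finite measure, and fix $h$ as in either theorem. Then, $\mathbb P_{X_0}$-a.s., the conclusion of that theorem holds at every point $x_*$ of $\partial\{x:L^x>0\}\setminus\supp X_0$, with $\max(L^{x_*-r},L^{x_*+r})$ in place of $L^{\sR-r}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:plane}
Let $\mathcal A_r$ be the area of the sphere of radius $r$ about the distinguished point of the Brownian plane, normalized as in \cite{Le25}. Theorems \ref{thm:upper} and \ref{thm:lower} hold with $\beta=1$ and with $\mathcal A_r/2$ in place of $L^{\sR-r}$. In particular,
\[
\limsup_{r\downarrow0}\frac{\mathcal A_r}{r^3\log\log(1/r)}=\frac{144}{\mathrm B(\frac13,\frac16)^3}\qquad\text{a.s.}
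\]
\end{corollary}

The proofs use \eqref{interval} but not \eqref{known}. We show that the local time seen from an endpoint agrees near that point, up to scaling, with a self-similar process $\ell$. On a logarithmic scale, $r^{-p}\ell(r)$ is stationary and mixes exponentially fast. We then estimate $\ell$ through its Laplace transform at signed measures $\mu$ with at most three atoms. This transform is controlled by the equation $\frac12v''=\psi(v)-\mu$ as long as the equation has a nonnegative solution. The constant $\theta$ is the value at which the solution for $\mu=-\theta\delta_1$ touches zero. Tilting exactly at this threshold produces a renewal measure, from which the power of $h$ in $I^+$ can be computed. Atoms of opposite signs control the oscillations of $\ell$.

Section 2 establishes the Laplace formula for signed measures. Section 3 constructs $\ell$ and proves the mixing property and a basic exponential estimate. Theorems \ref{thm:upper} and \ref{thm:lower} are proved in Sections 4 and 5, and Theorem \ref{thm:general} and Corollary \ref{cor:plane} in Section 6. The letters $c,C$ denote positive constants that depend only on $\beta$ and may change from line to line. The same convention applies to $O(\cdot)$ and $\asymp$.

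\section{Preliminaries}

\subsection{Clusters and exit measures}

Put
\[
k=\frac2{\sqrt{2+\beta}},\qquad u(t)=\Big(\frac{\beta t}{\sqrt{2+\beta}}\Big)^{-2/\beta},\qquad\lambda_0=|u'(1)| .
\]
For $t>0$ we have
\begin{equation}\label{u}
u''=2\psi(u),\qquad u'(t)=-ku(t)^{1+\beta/2}=-\lambda_0t^{-p},\qquad 2\psi'(u(t))=\frac{p(p+1)}{t^2}.
\end{equation}

We use the following known facts; see \cite[Chapter 4]{DL02}, \cite[Sections 2, 3 and 6]{HYZ} and \cite{Ho19}. Under $\mathbb P_{X_0}$, the function $L$ is the sum of the local times of the atoms, or clusters, of a Poisson measure with intensity $\int\N_x(\cdot)X_0(\dd x)$. Under $\N_x$, the function $L$ is continuous, its positivity set is an interval $(\sL,\sR)$ containing $x$, and
\begin{equation}\label{hit}
\N_x(\sL<x-t)=\N_x(\sR>x+t)=u(t),\qquad t>0.
\end{equation}
Under $\mathbb P_{z\delta_1}$, the mass $Y$ of the exit measure from $(0,\infty)$ satisfies
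\begin{equation}\label{exit}
\mathbb E_{z\delta_1}e^{-u(a)Y}=e^{-zu(1+a)},\qquad a>0 .
\end{equation}
The special Markov property \cite[Corollary 3.9]{RR24} states that, given the paths stopped on leaving $(0,\infty)$, their continuations form a Poisson measure with intensity $Y\N_0$. Hence
\begin{equation}\label{SMP}
L=L_{\rm pre}+L_{\rm post},
\end{equation}
where $L_{\rm pre}\ge0$ vanishes on $(-\infty,0]$ and, given $(Y,L_{\rm pre})$, the function $L_{\rm post}$ has the law of $L$ under $\mathbb P_{Y\delta_0}$.

\subsection{The differential equation}

From now on, $\mu$ denotes a signed measure with finite support, and $\ip\mu f=\int f\,\dd\mu$. By a \emph{solution} of
\begin{equation}\label{ODE}
\tfrac12v''=\psi(v)-\mu
\end{equation}
we always mean a nonnegative continuous distributional solution. Equivalently, $v''=2\psi(v)$ away from the atoms, and
\begin{equation}\label{jump}
\mu(\{x\})=\tfrac12\big(v'(x-)-v'(x+)\big).
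\end{equation}

We record some elementary properties. On an interval without atoms, $(v')^2-k^2v^{2+\beta}$ is equal to a constant $e_0$. It follows that the bounded solutions on $[0,\infty)$ for $\mu=0$ are $0$ and $u(\cdot+a)$, $a>0$. It also follows that a solution with $v(0+)=\infty$ satisfies $t=\int_{v(t)}^\infty(k^2y^{2+\beta}+e_0)^{-1/2}\dd y$ for small $t$. Hence $u/v=1+O_{e_0}(v^{-2-\beta})$, and
\begin{equation}\label{blow}
v(t)-u(t)\to0\qquad(t\downarrow0).
\end{equation}

Let $v,w\ge0$ be continuous on an open interval, with $\psi(v)-\frac12v''\le\psi(w)-\frac12w''$. Then $v-w$ is strictly convex wherever it is positive. So $v\le w$, provided that $\limsup(v-w)\le0$ at each finite end of the interval and $v-w$ is bounded above near each infinite end. We refer to this as \emph{comparison}.

Locally bounded monotone limits of solutions are solutions. On a bounded interval, the Dirichlet problem for $\mu=0$ is solvable for all finite nonnegative boundary values. An infinite value at the left end is obtained by a monotone limit, with a translate of $u$ plus a constant as an upper barrier.

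Call a measure $\mu$ on $(0,\infty)$ \emph{admissible} if \eqref{ODE} has a solution $v_\mu$ on $(0,\infty)$ that is bounded near infinity and has $v_\mu(0+)=\infty$. By \eqref{blow} and comparison, $v_\mu$ is unique. For example, $v_0=u$. Given points $0<x_1<\dots<x_n$ and values $b_i\ge0$, we can solve $v''=2\psi(v)$ on each complementary interval so that $v(0+)=\infty$, $v(x_i)=b_i$, and $v$ is bounded near infinity. We call $v$ the \emph{interpolant} of these values. It equals $v_\mu$ for the admissible measure $\mu$ defined by \eqref{jump}.

\subsection{The Laplace transform at signed measures}

\begin{lemma}\label{lem:line}
Suppose that \eqref{ODE} has a bounded solution $\underline v$ on $\R$ for some measure $\mu_0$, and let $\mu\ge\mu_0$. Then
\[
V_\mu(x):=\N_x\big(1-e^{-\ip\mu L}\big)=-\log\mathbb E_{\delta_x}e^{-\ip\mu L}
\]
is the unique bounded solution on $\R$ for $\mu$.
\end{lemma}

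\begin{proof}
The two expressions agree by the exponential formula for Poisson measures. Uniqueness follows from comparison.

\textbf{Step 1.} Suppose that $\mu\ge0$. We mollify, as is done for one atom in \cite[Lemma 2.2]{HYZ}. Let $f_\eps\in C_c^\infty(\R)$ be nonnegative mollifications of $\mu$. By \cite[Theorem 3.3]{Is86}, the function $V(x)=-\log\mathbb E_{\delta_x}\exp\{-\int f_\eps(y)L^y\dd y\}$ is a bounded solution of $\frac12V''=\psi(V)-f_\eps$. Its derivative vanishes at infinity, so $\int\psi(V)=\mu(\R)$ and $|V'|\le2\mu(\R)$. These functions are therefore uniformly bounded and equicontinuous. Since $L$ is continuous, we obtain the claim by letting $\eps\downarrow0$.

\textbf{Step 2.} In general, let $x_1<\dots<x_n$ include the atoms of $\mu$ and $\mu_0$, and put $\nu=\sum_i\delta_{x_i}$. Let $I$ be the set of $t>0$ for which there is a bounded solution $v_t$ on $\R$ for $\mu+t\nu$. By Step 1, $I$ contains all large $t$. By comparison, $v_t\ge\underline v$ and $v_t$ increases with $t$. Taking monotone limits shows that $I$ is closed in $(0,\infty)$.

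Let $t_0\in I$. The nonnegative function $v_{t_0}-\underline v$ has a strictly concave corner at each $x_i$, so $v_{t_0}(x_i)>0$. A zero of $v_{t_0}$ elsewhere would be a double zero, and would force $v_{t_0}$ to vanish up to the nearest $x_i$. Hence $v_{t_0}>0$ everywhere.

For $(b,t)$ near $(v_{t_0}(x_n),t_0)$, solve the equation for $\mu+t\nu$ from right to left, starting from $v(x_n)=b$ and $v'(x_n+)=-kb^{1+\beta/2}$. The result is positive on $[x_1,x_n]$, so it depends analytically on $(b,t)$. It extends to a bounded solution on $\R$ exactly when
\[
F(b,t):=v'(x_1-)-kv(x_1)^{1+\beta/2}=0 .
\]
The function $w=\partial_bv$ satisfies $w''=2\psi'(v)w$, $w(x_n)=1$ and $w'(x_n)<0$. Thus $w>0>w'$ on $[x_1,x_n]$, and $\partial_bF<0$. By the implicit function theorem, $I$ is open and $t\mapsto v_t(x)$ is real analytic. In particular, $I=(0,\infty)$.

\textbf{Step 3.} The function $t\mapsto\mathbb E_{\delta_x}e^{-\ip\mu L-t\ip\nu L}$ is the Laplace transform of a positive measure on $[0,\infty)$, and it equals $e^{-v_t(x)}$ for large $t$. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wi41}, such a transform is singular at its abscissa of convergence. So it is finite and equal to $e^{-v_t(x)}$ for all $t>0$. We conclude by monotone convergence as $t\downarrow0$.
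\end{proof}

\begin{lemma}\label{lem:half}
Let $\mu\ge\mu_0$ be measures on $(0,\infty)$, with $\mu_0$ admissible. For all sufficiently small $\eps\ge0$, the function
\[
v_{\mu,\eps}(x):=\N_x\big(1-e^{-\ip\mu L}\mathbf 1_{\{\sL>\eps\}}\big),\qquad x>\eps,
\]
is a solution of \eqref{ODE} on $(\eps,\infty)$, and
\begin{equation}\label{vbound}
v_{\mu,\eps}(x)\le u(x-\eps)+\sup V_{\mu^+}.
\end{equation}
Moreover, $\mu$ is admissible and $v_\mu=v_{\mu,0}$.
\end{lemma}

\begin{proof}
The integrand is at most $\mathbf 1_{\{\sL\le\eps\}}+1-e^{-\ip{\mu^+}L}$, which gives \eqref{vbound}.

Let $\eps>0$ lie to the left of all atoms. Extend the restriction of $v_{\mu_0}$ to $[\eps,\infty)$ continuously by a bounded solution on $(-\infty,\eps]$. The extension solves \eqref{ODE} on $\R$ for $\mu_0+N_0\delta_\eps$, for some $N_0$. By Lemma \ref{lem:line} and comparison, for $N\ge N_0$ the function $V_{\mu+N\delta_\eps}$ is a solution for $\mu$ on $(\eps,\infty)$ and dominates $v_{\mu_0}$ there.

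For $x>\eps$, the events $\{L^\eps=0\}$ and $\{\sL>\eps\}$ agree $\N_x$-a.e. Hence $V_{\mu+N\delta_\eps}\uparrow v_{\mu,\eps}$ as $N\to\infty$. Also $v_{\mu,\eps}\downarrow v_{\mu,0}$ as $\eps\downarrow0$. By \eqref{vbound}, these limits are solutions that are bounded near infinity. Since $v_{\mu,0}\ge v_{\mu_0}$, we have $v_{\mu,0}(0+)=\infty$.
\end{proof}

For $a>0$, define $(\Theta_af)(y)=a^pf(y/a)$. The equation $v''=2\psi(v)$ is invariant under $v\mapsto a^{2/\beta}v(a\,\cdot)$, and this map multiplies the jumps of $v'$ by $a^p$. Lemma \ref{lem:line} for $\mu\ge0$ therefore gives the usual scaling relation
\begin{equation}\label{scaling}
\N_x(\Theta_aL\in\cdot)=a^{2/\beta}\,\N_{ax}(L\in\cdot).
\end{equation}

\section{The local time seen from an endpoint}

It is convenient to work at the left endpoint. For a process started at the point $x$, put
\[
T=x-\sL,\qquad\bar L(r)=L^{\sL+r}.
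\]
Spine decompositions at the minimum are given in \cite{Le15} for $\beta=1$ and in \cite{ACM} for stable snakes. We need only a coarser description, which follows from scaling. For $\beta=1$, the gamma variable below corresponds to the boundary length of a hull in \cite{CL16}, and the process $\ell$ on $[0,1]$ corresponds to the process studied in \cite{Le25}.

\subsection{A stationary profile}

On an auxiliary space with probability $\bP$, let $S$ be a random function with the law of $\Theta_{1/T}\bar L$ under $\N_0(\cdot\mid T>1)$. By \eqref{hit} and \eqref{scaling}, for measurable $F\ge0$,
\begin{equation}\label{Ndis}
\N_x\big(F(T,\bar L)\big)=\int_0^\infty|u'(t)|\,\bE F(t,\Theta_tS)\,\dd t .
\end{equation}
For $z>0$, let $\Lambda_z$ have the law of $L$ under $\mathbb P_{z\delta_1}(\cdot\mid\sL>0)$, independently of $S$. Its support is a compact subset of $(0,\infty)$. We single out the cluster that attains $\sL$ and apply the Mecke formula and \eqref{scaling}. This gives
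\begin{equation}\label{Pdis}
\mathbb E_{z\delta_x}F(T,\bar L)=\int_0^\infty z|u'(t)|e^{-zu(t)}\,
\bE F\big(t,\Theta_t(S+\Lambda_{zt^{-2/\beta}})\big)\,\dd t .
\end{equation}

Let $Z$ be an independent gamma variable with shape $1+\beta/2$ and rate $u(1)$. Define
\begin{equation}\label{ell}
\ell=S+\Lambda_Z,\qquad\xi_s=e^{ps}\ell(e^{-s}),\quad s\ge0 .
\end{equation}
To explain this choice, set
\[
\mathfrak m(\dd z)=\frac{z^{\beta/2-1}\,\dd z}{k\,\Gamma(1+\beta/2)},\qquad
\bM_x=\int_0^\infty\mathbb P_{z\delta_x}\,\mathfrak m(\dd z).
\]
Then
\begin{equation}\label{mLap}
\int_0^\infty e^{-zu(t)}\,\mathfrak m(\dd z)=t,
\end{equation}
and $z|u'(t)|e^{-zu(t)}\mathfrak m(\dd z)$ is the law of $t^{2/\beta}Z$. Integrating \eqref{Pdis} against $\mathfrak m$ yields
\begin{equation}\label{Mdis}
\bM_x\big(F(T,\bar L)\big)=\int_0^\infty\bE F(t,\Theta_t\ell)\,\dd t .
\end{equation}

\begin{lemma}\label{lem:transfer}
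To prove Theorem \ref{thm:upper} or \ref{thm:lower}, under $\mathbb P_{\delta_0}$ or under $\N_0$, it suffices to prove it under $\bP$ with $\ell(r)$ in place of $L^{\sR-r}$.
\end{lemma}

\begin{proof}
The functions $\ell$ and $S$ agree near $0$. By \eqref{Ndis} and \eqref{Pdis}, given $T=t$, the function $\bar L$ agrees near $0$ with a copy of $\Theta_tS$. Comparing $\Theta_tS(r)$ with $r^ph(r)$ amounts to comparing $S(r)$ with $r^ph(tr)$. The convergence of either test at $0$ is unchanged when $h$ is replaced by $h(t\,\cdot)$. This settles the left endpoint, and reflection gives the right one.
\end{proof}

\begin{proposition}\label{prop:mix}
The process $\xi$ is stationary. If $s_0,\tau\ge0$, $F_1\in\sigma(\xi_s:s\le s_0)$ and $F_2\in\sigma(\xi_s:s\ge s_0+\tau)$, then
\begin{equation}\label{mix}
|\bP(F_1\cap F_2)-\bP(F_1)\bP(F_2)|\le Ce^{-\tau/2}.
\end{equation}
In particular, the tail $\sigma$-field of $\xi$ is trivial.
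\end{proposition}

\begin{proof}
By \eqref{exit} and \eqref{mLap}, we have $\bM_1(e^{-u(a)Y};Y>0)=(1+a)-1=a$. So under $\bM_1$, on the event $\{Y>0\}=\{\sL<0\}$, the exit mass $Y$ again has distribution $\mathfrak m$.

Apply \eqref{Pdis} to $L_{\rm post}$ in \eqref{SMP}, conditionally on $(Y,L_{\rm pre})$. We find that $d=-\sL$ has Lebesgue distribution on $(0,\infty)$ and that, given $d$,
\[
\bar L\overset{\rm law}=\Theta_d(S+\Lambda_Z)+L_{\rm pre}(\cdot-d).
\]
Here $Z=d^{-2/\beta}Y$ has the gamma law used in \eqref{ell}, and $S$ is independent of $(\Lambda_Z,L_{\rm pre})$. On the other hand, $T=1+d$, so by \eqref{Mdis} the conditional law of $\bar L$ is that of $\Theta_{1+d}\ell$. The two descriptions agree for almost every $d$. Taking $t=d/(1+d)$, we obtain, for almost every $t\in(0,1)$,
\begin{equation}\label{split}
\ell\overset{\rm law}=\Theta_tS+\Theta_t\Lambda_Z+O_t,
\end{equation}
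where $O_t$ vanishes on $(-\infty,t]$ and $S$ is independent of $(\Lambda_Z,O_t)$. In particular, $\ell$ and $\Theta_t\ell$ have the same law on $[0,t]$. By continuity this holds for every $t\le1$, which proves stationarity.

For \eqref{mix} we may assume that $\tau\ge4$. Put $r_1=e^{-s_0}$ and $r_2=e^{-s_0-\tau}$. Choose $t$ within a factor $2$ of $\sqrt{r_1r_2}$ for which \eqref{split} holds. By \eqref{hit},
\begin{align*}
\bP(\Theta_tS\not\equiv0\text{ on }[r_1,1])&\le u(r_1/t-1)/u(1)\le Ce^{-\tau/2},\\
\bP(\Theta_t\Lambda_Z\not\equiv0\text{ on }[0,r_2])&\le\big(u(1-r_2/t)-u(1)\big)\bE Z\le Ce^{-\tau/2}.
\end{align*}
Outside these two events, the right side of \eqref{split} equals $\Theta_tS$ on $[0,r_2]$ and $\Theta_t\Lambda_Z+O_t$ on $[r_1,1]$. These two functions are independent, and \eqref{mix} follows.

By \eqref{mix}, a tail event is independent of $\sigma(\xi_s:s\le s_0)$ for every $s_0$. It is therefore independent of itself.
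\end{proof}

\subsection{An exponential estimate}

Let $\mu$ be admissible. Lemma \ref{lem:half} gives
\begin{equation}\label{LamLap}
\bE e^{-\ip\mu{\Lambda_z}}=e^{-z(v_\mu(1)-u(1))}.
\end{equation}
The contribution of $S$ is controlled by subsolutions of the linearized equation.

\begin{lemma}\label{lem:wronski}
Let $\mu$ be admissible and supported in $(0,1]$. Let $g$ be piecewise $C^2$ on $(0,1]$, with finitely many pieces, and suppose that
\begin{enumerate}
\item[\rm(a)] $g\ge0$, $g'\ge0$ and $g''\le2\psi'(v_\mu)g$ on each piece;
\item[\rm(b)] neither $g$ nor $g'$ has an upward jump;
\item[\rm(c)] $g(t)\le t^{p+1}$ and $g'(t)\le(p+1)t^p$ for all small $t$.
\end{enumerate}
Then $g'(1-)\,\bE e^{-\ip\mu S}\le C$.
\end{lemma}

\begin{proof}
For small $\eps>0$, let $D=v_{\mu,\eps}-v_\mu\ge0$. The atoms cancel, so $D$ is $C^2$ on $(\eps,\infty)$, and $D''\ge2\psi'(v_\mu)D$ by convexity of $\psi$. Since $D$ is convex and bounded near infinity, $D'\le0$. By (a) and (b), the function $W=g'D-gD'$ is nonincreasing on $(\eps,1)$.

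For $\eps$ small enough, depending on $\mu$, the bound \eqref{vbound} gives $D(3\eps/2)\le C\eps^{1-p}$. Hence $D(2\eps)\le C\eps^{1-p}$ and, by convexity, $|D'(2\eps)|\le C\eps^{-p}$. Using (c), we get
\[
g'(1-)D(1)\le W(1-)\le W(2\eps)\le C\eps .
\]
By \eqref{Ndis},
\[
D(1)=\N_1\big(e^{-\ip\mu L};0<\sL\le\eps\big)
=\int_{1-\eps}^1|u'(t)|\,\bE e^{-\ip\mu{\Theta_tS(\cdot-1+t)}}\,\dd t .
\]
Since $S$ is continuous, Fatou's lemma gives $\liminf_{\eps\downarrow0}D(1)/\eps\ge\lambda_0\bE e^{-\ip\mu S}$.
\end{proof}

\section{Upper functions of the local time near the boundary}

Set
\[
\pi(A)=A^{\beta/2}e^{-\theta A},\qquad q(A)=\sqrt A\,\pi(A).
\]

\begin{proposition}\label{prop:high}
For all sufficiently large $A$,
\begin{align}
\bP(\xi_0>A)&\asymp\pi(A),\label{one}\\
\bP(\xi_0>A,\ \xi_t>A)&\le C\pi(A)\,e^{-cA(t\wedge1)^2},&&t>0,\label{two}\\
\bP(\xi_0>A,\ \xi_t\le A-\Delta)&\le C\pi(A)\,e^{-c\Delta/(t\sqrt A)},&&0<t\le A^{-1/2},\ \Delta>0.\label{osc}
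\end{align}
\end{proposition}

Before proving these estimates, we derive the integral test from them. The scheme is the classical one for stationary Gaussian processes; see, for example, \cite{QW71}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:transfer}, we must decide whether $\xi_t>H(t)$ for arbitrarily large $t$, where $H(t)=h(e^{-t})$. The function $H$ is nondecreasing, and $I^+(h)=\int_0^\infty q(H(t))\,\dd t$.

\textbf{Step 1.} Let $A$ be large, and put $A_j=A-2^{-j/2}$ for $j\ge0$. Let $\mathcal D_j$ be the grid that divides $[0,A^{-1/2}]$ into intervals of length $t_j=2^{-j}A^{-1/2}$. If $\xi$ exceeds $A$ on $[0,A^{-1/2}]$, there is a smallest $j$ such that $\xi_s>A_j$ for some $s\in\mathcal D_j$. If $j\ge1$, then $s\notin\mathcal D_{j-1}$. In that case $s+t_j\in\mathcal D_{j-1}$, so $\xi_{s+t_j}\le A_{j-1}$. By stationarity, \eqref{one} and \eqref{osc},
\[
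\bP\Big(\max_{[0,A^{-1/2}]}\xi>A\Big)\le C\pi(A)\Big(1+\sum_{j\ge1}2^je^{-c2^{j/2}}\Big).
\]
Hence $\bP(\max_{[0,1]}\xi>A)\le Cq(A)$.

If $I^+(h)<\infty$, then $H(t)\to\infty$ and $\sum_nq(H(n))<\infty$. By the Borel--Cantelli lemma, almost surely $\max_{[n,n+1]}\xi\le H(n)$ for all large $n$. This proves the convergent case.

\textbf{Step 2.} Let $\mathcal G(A)=A^{-1/2}\mathbb Z\cap[0,1]$, and let $N$ count the points $t\in\mathcal G(A)$ with $\xi_t>A$. By \eqref{one} and \eqref{two},
\[
\bE N\asymp q(A),\qquad\bE N^2\le Cq(A)\sum_{j\ge0}e^{-cj^2}.
\]
Therefore $\bP(N>0)\asymp q(A)$ for all $A$ beyond some constant $A_*$. We choose $A_*$ so large that $q$ decreases on $[A_*,\infty)$.

\textbf{Step 3.} Suppose that $I^+(h)=\infty$. Replacing $H$ by $H\vee A_*$ preserves this, so we may assume that $H\ge A_*$. Put
\[
B_n=H(2n+1),\qquad E_n=\{\xi_{2n+t}>B_n\text{ for some }t\in\mathcal G(B_n)\}.
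\]
Then $\bP(E_n)\asymp q(B_n)$ and $\sum_n\bP(E_n)=\infty$. For $m>n$,
\[
\bP(E_n\cap E_m)\le Cq(B_n)e^{-cB_n}.
\]
If $B_m\le2B_n$, this follows from \eqref{two} and a union bound. Otherwise it follows from $\bP(E_m)\le Cq(2B_n)$. We use this bound when $m-n\le B_n^2$, and \eqref{mix} for larger $m$, to obtain
\[
\sum_{m>n}\big(\bP(E_n\cap E_m)-\bP(E_n)\bP(E_m)\big)^+
\le CB_n^2q(B_n)e^{-cB_n}+Ce^{-B_n^2}\le C\bP(E_n).
\]
So the variance of $\sum_{n\le M}\mathbf 1_{E_n}$ is at most $C$ times its mean. By Chebyshev's inequality, almost surely infinitely many $E_n$ occur. On $E_n$ we have $\xi_t>H(t)$ for some $t\in[2n,2n+1]$.
\end{proof}

We turn to Proposition \ref{prop:high}. Let $\varphi$ be the interpolant of the single value $\varphi(1)=0$. It vanishes on $[1,\infty)$, and the first integral on $(0,1)$ gives
\[
1=\int_0^\infty\frac{\dd y}{\sqrt{\varphi'(1-)^2+k^2y^{2+\beta}}}.
\]
A change of variable shows that $\varphi'(1-)=-2\theta$, with $\theta$ as in \eqref{theta}. Thus $\varphi=v_{-\theta\delta_1}$.

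For $s>0$, put $\varphi_s(t)=s^{-2/\beta}\varphi(t/s)$. This is the interpolant of the value $0$ at $s$, and $\varphi_s'(s-)=-2\theta s^{-p}$. By comparison, $\varphi_s$ increases with $s$ and $\varphi_s\le u$. By \eqref{blow},
\begin{equation}\label{philow}
\varphi(t)\ge(1-Ct)u(t),\qquad t>0 .
\end{equation}

\begin{lemma}\label{lem:renewal}
Let $\mu$ be admissible and supported in $(0,1]$. Suppose that $v=v_\mu$ satisfies $v\le u$ and $v(1)=0$, and put
\[
J(v)=\int_0^1\Big(1-\frac{v(t)}{u(t)}\Big)\frac{\dd t}t .
\]
Then, for $y\ge1$,
\begin{equation}\label{renewal}
\bE\big[e^{-\ip\mu\ell};\ y\le\ell(1)\le y+1\big]\le Ce^{pJ(v)}y^{\beta/2}.
\end{equation}
Moreover, $\bP(\ell(1)>A)\ge c\pi(A)$ for all large $A$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{blow}, $J(v)$ is finite. Let
\[
K(t)=\exp\Big\{-p\int_0^t\Big(1-\frac{v(s)}{u(s)}\Big)\frac{\dd s}s\Big\},\qquad
g(t)=(p+1)\int_0^ts^pK(s)\,\dd s .
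\]
Since $K$ decreases, $g(t)\ge t^{p+1}K(t)$. Since $v/u\le(v/u)^\beta$, it follows from \eqref{u} that
\[
g''=p(p+1)t^{p-1}K\,\frac vu\le2\psi'(v)g .
\]
Lemma \ref{lem:wronski} now gives
\begin{equation}\label{Sbound}
\bE e^{-\ip\mu S}\le Ce^{pJ(v)}.
\end{equation}

\textbf{Step 2.} By Lemma \ref{lem:half} and the assumption $v(1)=0$,
\[
\kappa(\lambda):=v_{\mu+\lambda\delta_1}(1)=\N_1\big(e^{-\ip\mu L}(1-e^{-\lambda L^1});\ \sL>0\big),\qquad\lambda\ge0 .
\]
So $\kappa$ is the Laplace exponent of a subordinator $\sigma$. We claim that
\begin{equation}\label{kappa}
c\lambda\le\kappa(\lambda)\le2\lambda,\qquad0\le\lambda\le1 .
\end{equation}
The function $D=v_{\mu+\lambda\delta_1}-v$ is nonnegative and convex on $(0,1)$, with $D(0+)=0$ and $D(1)=\kappa(\lambda)$. The jump condition at $1$ reads
\[
2\lambda=D'(1-)+k\kappa(\lambda)^{1+\beta/2}.
\]
Convexity gives $\kappa(\lambda)\le D'(1-)\le2\lambda$. It also gives $D'(\frac12)\le2\kappa(\lambda)$. On $[\frac12,1)$ we have $D''\le2\psi'(u(\frac12)+2)\kappa(\lambda)$. Hence $D'(1-)\le C\kappa(\lambda)$, and \eqref{kappa} follows.

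\textbf{Step 3.} By \eqref{LamLap}, $\bE e^{-\ip\mu{\Lambda_z}-\lambda\Lambda_z(1)}=e^{zu(1)}e^{-z\kappa(\lambda)}$. The factor $e^{zu(1)}$ cancels the exponential in the density of $Z$. Therefore, with $c_1=u(1)^{1+\beta/2}/\Gamma(1+\beta/2)$,
\begin{equation}\label{U}
\bE\big[e^{-\ip\mu{\Lambda_Z}};\Lambda_Z(1)\in\dd y\big]=c_1U(\dd y),\qquad
U(\dd y):=\int_0^\infty z^{\beta/2}\,\bP(\sigma_z\in\dd y)\,\dd z .
\end{equation}
Let $\tau_y=\inf\{z\ge0:\sigma_z\ge y\}$. For $y\ge1$, \eqref{kappa} gives $\bP(\tau_y>z)\le e^{1-z\kappa(1/y)}\le e^{1-cz/y}$. After time $\tau_y$, the subordinator leaves $[y,y+1]$ within a time $\tau'$ that is independent of $\tau_y$ and distributed as $\tau_2$. Thus
\[
U([y,y+1])\le\bE\big[\tau'(\tau_y+\tau')^{\beta/2}\big]\le C(y\vee1)^{\beta/2},\qquad y\in\R .
\]
Conditioning on $S$ in \eqref{ell} and using \eqref{Sbound}, we obtain \eqref{renewal}.

\textbf{Step 4.} Take $\mu=-\theta\delta_1$. By \eqref{kappa}, the random walk $(\sigma_n)_{n\ge0}$ has mean step in $(0,2]$. Let $n_y$ be the first integer with $\sigma_{n_y}\ge y$. By the law of large numbers, $\bP(n_y\ge y/4)\to1$. The overshoots $\sigma_{n_y}-y$ are tight because the mean is finite. So there is a constant $K_0$ such that, for large $y$, with probability at least $1/2$,
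\[
n_y\ge y/4\qquad\text{and}\qquad y\le\sigma_{n_y}\le\sigma_{n_y+1}\le y+K_0 .
\]
Hence $U([y,y+K_0])\ge cy^{\beta/2}$. Since $\ell(1)\ge\Lambda_Z(1)$, we get from \eqref{U} that
\[
\bP(\ell(1)>A)\ge c_1e^{-\theta(A+1+K_0)}U([A+1,A+1+K_0])\ge c\pi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $\mu$ be as in Lemma \ref{lem:renewal}, let $A\ge1$, and let $F\subset\{\ell(1)>A\}$ be an event on which
\[
-\ip\mu\ell\ge B+\tfrac\theta4\,(\ell(1)-A)
\]
for some number $B$. Summing \eqref{renewal} over $y=A,A+1,\dots$ gives
\begin{equation}\label{tilt}
\bP(F)\le Ce^{pJ(v_\mu)}A^{\beta/2}e^{-B}.
\end{equation}
The choice $\mu=-\theta\delta_1$ and $B=\theta A$ proves the upper bound in \eqref{one}. The lower bound is in Lemma \ref{lem:renewal}.

For the other two estimates, put $r=e^{-t}$ and $\eta=1-r$. Let $v$ be the interpolant of $v(r)=b$ and $v(1)=0$, where $b\in[0,u(r)]$ will be chosen below. Then $v\le u$, and $v=v_\mu$ with $-\mu=\theta_1\delta_1+\theta_2\delta_r$, where
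\[
\theta_1=-\tfrac12v'(1-),\qquad\theta_2=\tfrac12\big(v'(r+)-v'(r-)\big).
\]
With $\Sigma=\theta_1+r^p\theta_2$, we have
\begin{equation}\label{lin}
-\ip\mu\ell=\Sigma A+\theta_1(\xi_0-A)+r^p\theta_2(\xi_t-A).
\end{equation}

\textbf{Step 1: an expansion for small $\eta$.} Let $\tau\ge\eta/2$ be small, put $s=r+\tau$, and choose $b=\varphi_s(r)$. Then $v=\varphi_s$ on $(0,r]$. In particular $v\ge\varphi_{1/2}$, so $J(v)\le C$ by \eqref{philow}.

Both $\varphi_s$ on $[r,s]$ and $v$ on $[r,1]$ are $O(\tau)$, so their second derivatives are $O(\tau^{1+\beta})$. Consequently,
\begin{equation}\label{expand}
\begin{gathered}
b=2\theta s^{-p}\tau\big(1+O(\tau^{2+\beta})\big),\\
\theta_1=\frac b{2\eta}+O(\tau^{2+\beta}),\qquad
\theta_2=\theta s^{-p}-\frac b{2\eta}+O(\tau^{2+\beta}).
\end{gathered}
\end{equation}
It follows that
\[
\Sigma=\theta s^{-p}\Big[r^p+(s-r)\frac{1-r^p}{1-r}\Big]+O(\tau^{2+\beta}).
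\]
The bracket is the value at $s$ of the secant of $x\mapsto x^p$ through $r$ and $1$. It equals $s^p+\frac12p(p-1)\zeta^{p-2}(s-r)(1-s)$ for some $\zeta=1+O(\tau)$. Since $|1-s|\le\tau$ and $\beta\le1$, we conclude that
\begin{equation}\label{Sigma}
\Sigma=\theta+\tfrac12\theta p(p-1)\,\tau(1-s)+O(\tau^{2+\beta}).
\end{equation}

\textbf{Step 2: proof of \eqref{osc}.} Take $s=1+A^{-1/2}$. As $\eta\le t\le A^{-1/2}$, we have $\tau=\eta+A^{-1/2}\le2A^{-1/2}$. For large $A$, \eqref{expand} and \eqref{Sigma} give
\[
\theta_1\ge\frac\theta4,\qquad r^p\theta_2\le-\frac c{\eta\sqrt A}\le-\frac c{t\sqrt A},\qquad\Sigma\ge\theta-\frac CA .
\]
By \eqref{lin}, the bound \eqref{tilt} applies to the event in \eqref{osc} with $B=\theta A-C+c\Delta/(t\sqrt A)$.

\textbf{Step 3: proof of \eqref{two} for small $\eta$.} Take $\tau=\eta/2$, so that $1-s=\eta/2$. By \eqref{expand}, both $\theta_1$ and $\theta_2$ tend to $\theta/2$ as $\eta\to0$. So there is $\eta_0>0$ such that, for $\eta\le\eta_0$,
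\[
\theta_1,\theta_2\ge\theta/4,\qquad\Sigma\ge\theta+c\eta^2 .
\]
Now \eqref{tilt} applies to the event in \eqref{two} with $B=(\theta+c\eta^2)A$.

\textbf{Step 4: proof of \eqref{two} for $r\le1-\eta_0$.} Choose $b=\varphi(r)/2$. By \eqref{tilt} and \eqref{lin}, it suffices to show that, uniformly in $r$,
\begin{equation}\label{far}
J(v)\le C,\qquad\theta_1\ge\theta/2,\qquad r^p\theta_2\ge\theta/2+c .
\end{equation}

We have $\varphi(2r)=2^{-2/\beta}\varphi_{1/2}(r)\le b$. Comparison therefore gives $v\ge\varphi_r$ on $(0,r]$ and $v\ge\varphi(\cdot+r)$ on $[r,1]$. By \eqref{philow}, the quantity $1-v(x)/u(x)$ is at most $Cx/r$ on $(0,r]$, and at most $C(x+r/x)$ on $[r,1]$. Hence $J(v)\le C$.

Let $\bar v=(\varphi+\varphi_r)/2$. By convexity of $\psi$, we have $\bar v''\ge2\psi(\bar v)$ on $(0,r)$ and on $(r,1)$. The difference $D=v-\bar v$ vanishes at $0+$, $r$ and $1$, so $D\ge0$ by comparison. Thus $D'(1-)\le0$ and $D'(r-)\le0$, which gives
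\[
\theta_1\ge\frac\theta2,\qquad\theta_2\ge\frac\theta2r^{-p}+\frac12D'(r+).
\]
The ratio $\varphi/u$ extends to a positive continuous function on $[0,1-\eta_0/2]$. Also $v\le b$ on $[r,1]$, and $\varphi$ is decreasing. Hence there is $\eps\in(0,\eta_0/2)$, independent of $r$, such that on $(r,r+\eps r)$,
\[
D''=2\psi(v)-\psi(\varphi)\le2^{-\beta}\psi(\varphi(r))-\psi(\varphi(r+\eps r))\le-cr^{-p-1}.
\]
Since $D(r)=0\le D(r+\eps r)$, this forces $D'(r+)\ge\frac12c\eps r^{-p}$. This proves \eqref{far}.
\end{proof}

\section{Lower functions of the local time near the boundary}

Small values of $\ell$ correspond to solutions of \eqref{ODE} with tall narrow peaks. The first lemma measures the effect of one or two such peaks.

\begin{lemma}\label{lem:peaks}
Let $\mu$ be admissible and supported in $(0,1]$, and let $0<a\le x\le1/2$. If $v_\mu\ge u$ and $v_\mu\ge u(|\cdot-x|+a)$ on $(0,1]$, then
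\[
\bE e^{-\ip\mu\ell}\le C(a/x)^{2p+1}.
\]
If in addition $v_\mu\ge u(|\cdot-y|+b)$ on $(0,1]$, where $y\le1/2$ and $a\le b\le y-x$, then
\[
\bE e^{-\ip\mu\ell}\le C\Big(\frac ax\Big)^{2p+1}\Big(\frac b{y-x}\Big)^{2p+1}.
\]
\end{lemma}

\begin{proof}
Since $v_\mu(1)\ge u(1)$, \eqref{LamLap} shows that $\bE e^{-\ip\mu\ell}\le\bE e^{-\ip\mu S}$.

Let $\rho(t)$ be the minimum of $t$, of $|t-x|+a$ and, in the second case, of $|t-y|+b$. By \eqref{u}, $2\psi'(v_\mu)\ge p(p+1)/\rho^2$. The function $\rho$ has slopes $\pm1$. It rises to $(x+a)/2$ and then falls to $a$. In the second case it next rises to $(y-x+a+b)/2$ and falls to $b$. Finally it rises to $\rho(1)\ge1/2$. Falling pieces of length zero are allowed.

Take $g=K\rho^{p+1}$ on the rising pieces and $g=K\rho^{-p}$ on the falling ones, with a separate constant $K$ on each piece and $K=1$ on the first. On every piece, $g'>0$ and $g''=p(p+1)g/\rho^2$. At a maximum of $\rho$, choose the next constant so that $g$ is continuous. Then $g'$ is multiplied by $p/(p+1)$ there. At a minimum of $\rho$, choose it so that $g'$ is continuous. Then $g$ is multiplied by $p/(p+1)$. So $g$ satisfies the hypotheses of Lemma \ref{lem:wronski}.

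When $\rho$ falls from $\rho_1$ to $\rho_2$, the constants on the two adjacent rising pieces have ratio $\frac p{p+1}(\rho_1/\rho_2)^{2p+1}$. Hence $g'(1-)\ge c(x/a)^{2p+1}$, with the further factor $((y-x)/b)^{2p+1}$ in the second case.
\end{proof}

\begin{proposition}\label{prop:small}
As $\eps\downarrow0$,
\begin{equation}\label{small1}
\bP(\ell(1)\le\eps)\sim c\,\eps^{2+1/p}.
\end{equation}
If $0<a\le x<y\le1/2$ and $b\ge a$, then
\begin{equation}\label{small2}
\bP\big(\ell(x)\le a^p,\ \ell(y)\le b^p\big)\le C\Big(\frac ax\Big)^{2p+1}\Big(1\wedge\frac b{y-x}\Big)^{2p+1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{u}, the function $u(|\cdot-x|+a)$ solves \eqref{ODE} on $\R$ for the measure $\lambda_0a^{-p}\delta_x$. Positive measures are admissible by Lemma \ref{lem:half}. By comparison, Lemma \ref{lem:peaks} applies to $\lambda_0a^{-p}\delta_x$ and, if $b\le y-x$, to $\lambda_0(a^{-p}\delta_x+b^{-p}\delta_y)$. Markov's inequality then gives \eqref{small2}.

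For \eqref{small1}, put $\Phi(\lambda)=\bE e^{-\lambda\ell(1)}$. For $x>0$, let $v=v_{\lambda_0\delta_x}$, and define $\alpha=\alpha(x)$ by $v(x)=u(\alpha)$. By \eqref{mLap}, Lemma \ref{lem:half} and \eqref{Mdis},
\[
\alpha(x)=\bM_x\big(e^{-\lambda_0L^x};T<x\big)=\int_0^x\Phi(\lambda_0t^p)\,\dd t .
\]
Since $V_{\lambda_0\delta_x}(x)=u(1)$, the same computation without the condition on $T$ gives $\int_0^\infty\Phi(\lambda_0t^p)\,\dd t=1$. Thus $\alpha(x)\uparrow1$ as $x\to\infty$.

We have $v'(x+)=-\lambda_0\alpha^{-p}$, so $v'(x-)=\lambda_0(2-\alpha^{-p})$ is positive for large $x$. Then $v$ has an interior minimum value $v_*$ on $(0,x)$. The first integral gives
\[
k^2v_*^{2+\beta}=4\lambda_0^2(\alpha^{-p}-1),\qquad
x=\frac{v_*^{-\beta/2}}k\Big(\int_1^\infty+\int_1^{v(x)/v_*}\Big)\frac{\dd y}{\sqrt{y^{2+\beta}-1}} .
\]
As $x\to\infty$, we have $v_*\to0$ and $v(x)\to u(1)$. Hence $v_*\sim cx^{-2/\beta}$, and
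\[
\int_x^\infty\Phi(\lambda_0t^p)\,\dd t=1-\alpha(x)\sim cx^{-2p}.
\]
The monotone density theorem yields $\Phi(\lambda)\sim c\lambda^{-2-1/p}$ as $\lambda\to\infty$. Karamata's Tauberian theorem then yields \eqref{small1}; see \cite[Section 1.7]{BGT} for both theorems.
\end{proof}

\begin{proposition}\label{prop:min}
For every $\eps>0$, we have $\bP(\min_{[1/4,1/2]}\ell<\eps)\le C\eps^2$.
\end{proposition}

\begin{proof}
We may assume that $\eps=a^p$ with $a=2^{-n}\le1/16$. For $j\ge0$, put
\[
\eps_j=(1+2^{-j/2})\eps,\qquad\mathcal D_j=a2^{-j}\mathbb Z\cap[1/4,1/2].
\]
If the minimum is less than $\eps$, there is a smallest $j$ such that $\ell(x)\le\eps_j$ for some $x\in\mathcal D_j$. If $j\ge1$, then $x\notin\mathcal D_{j-1}$, and the event
\[
F_{j,x}=\{\ell(x)\le\eps_j,\ \ell(x-\eta)>\eps_{j-1},\ \ell(x+\eta)>\eps_{j-1}\},\qquad\eta=a2^{-j},
\]
occurs. Set $F_{0,x}=\{\ell(x)\le\eps_0\}$. We claim that
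\begin{equation}\label{Fjx}
\bP(F_{j,x})\le Ca^{2p+1}e^{-c2^{j/2}}.
\end{equation}
Since $\mathcal D_j$ has at most $2^j/a$ points, summing \eqref{Fjx} gives the bound $Ca^{2p}=C\eps^2$.

For $j$ below any fixed constant, \eqref{Fjx} follows from \eqref{small1} and stationarity. For large $j$, put $H=u(a)$ and let $v=v_\mu$ be the interpolant of
\[
v(x-\eta)=v(x+\eta)=H,\qquad v(x)=2H .
\]
Comparison on each of the four intervals shows that $v\ge u$ and $v\ge u(|\cdot-x|+a)$. So $\bE e^{-\ip\mu\ell}\le Ca^{2p+1}$ by Lemma \ref{lem:peaks}.

Since $\psi$ is superadditive, comparison also gives $v(t)\le u(t)+u(x-\eta-t+a)$ on $(0,x-\eta)$. Therefore $v\le2H$ on $[x-\eta-a,\infty)$, and $0\le v''\le CH/a^2$ there, away from the three nodes. It follows that the outer one-sided derivatives of $v$ at $x\pm\eta$ are $O(H/a)$. On the two inner intervals, $v'=\pm H/\eta+O(H/a)$. As $H/a=u(1)/\eps$, \eqref{jump} gives
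\[
\eps\,\mu(\{x\})=u(1)2^j+O(1),\qquad\eps\,\mu(\{x\pm\eta\})=-u(1)2^{j-1}+O(1).
\]
For large $j$, the middle mass is positive and the outer masses are negative. Hence, on $F_{j,x}$,
\[
\ip\mu\ell\le u(1)2^j\,\frac{\eps_j-\eps_{j-1}}\eps+C\le C-c2^{j/2}.
\]
Markov's inequality now proves \eqref{Fjx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:transfer}, we may work with $\ell$. Suppose that $I^-(h)<\infty$, and fix $K>0$. By stationarity and Proposition \ref{prop:min},
\[
\bP\Big(\min_{2^{-n-1}\le r\le2^{-n}}r^{-p}\ell(r)<Kh(2^{-n})\Big)\le CK^2h(2^{-n})^2 .
\]
The right side is summable, so $\liminf_{r\downarrow0}\ell(r)/(r^ph(r))\ge K$ almost surely. Since $K$ is arbitrary, this proves the convergent case.

Suppose that $I^-(h)=\infty$. We may replace $h$ by $h\wedge1$. For $n\ge1$, put
\[
h_n=h(4^{-n}),\qquad a_n=4^{-n}h_n^{1/p},\qquad
N_n=\frac1{a_n}\int_{4^{-n}}^{2\cdot4^{-n}}\mathbf 1_{\{\ell(x)\le a_n^p\}}\,\dd x .
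\]
Then $\sum_nh_n^2=\infty$, and $a_n$ decreases. By \eqref{small1} and stationarity, $\bE N_n\asymp h_n^2$. Integrating \eqref{small2} gives
\[
\bE N_n^2\le Ca_n^{-2}\,4^{-n}h_n^{2+1/p}\int_0^\infty\Big(1\wedge\frac{a_n}s\Big)^{2p+1}\dd s\le Ch_n^2 .
\]
For $m>n$, the intervals of integration for $N_m$ and $N_n$ are at distance at least $4^{-n}/2$. So \eqref{small2} also gives $\bE N_mN_n\le Ch_m^2h_n^2$.

By the Paley--Zygmund inequality applied to the partial sums, $\sum_nN_n=\infty$ with positive probability. The tail event $\{N_n>0\text{ infinitely often}\}$ therefore has probability one, by Proposition \ref{prop:mix}. On this event, $\ell(r)\le r^ph(r)$ for arbitrarily small $r$. Applying this to $h/j$ for every integer $j\ge1$ shows that the lower limit is $0$.
\end{proof}

\section{The canonical measure and general initial measures}

\begin{proof}[Proof of Theorem \ref{thm:general}]
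Sections 4 and 5 prove both tests for $\ell$, so (i) follows from Lemma \ref{lem:transfer}. By translation, (i) holds under every $\N_x$. Hence, $\mathbb P_{X_0}$-a.s., every cluster obeys the test for $h$ at both of its endpoints.

For (ii), fix a compact interval $Q$ with rational endpoints that is disjoint from $\supp X_0$. By \eqref{hit}, only finitely many clusters have a support that meets $Q$, and their endpoints are almost surely distinct. On $Q$, the function $L$ is the sum of their local times.

Let $x_*\in\partial\{x:L^x>0\}$ lie in the interior of $Q$. Then $L^{x_*}=0$, so $x_*$ lies in the positivity interval of no cluster. It does lie in the closure of one of these intervals. Thus $x_*$ is an endpoint of exactly one cluster, and all the other clusters vanish near $x_*$. The conclusion at $x_*$ follows from (i). Countably many intervals $Q$ suffice, since their interiors cover $\R\setminus\supp X_0$.
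\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Let $\widetilde L$ be the total local time of super-Brownian motion with branching mechanism $2v^2$ started from $\delta_0$, and let $\widetilde{\sR}$ be its right endpoint. By \cite[Section 2.2]{Le25}, this process can be coupled with the Brownian plane so that $\mathcal A_r=\widetilde L^{\widetilde{\sR}-r}$ for all small $r$. The function $\widetilde L/2$ has the law of $L$ under $\mathbb P_{\delta_0/2}$ with $\beta=1$. The claim now follows from Theorem \ref{thm:general}(ii).
\end{proof}

\end{document}
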